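# Computing the joint sample frequency spectrum in time polylogarithmic in the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demographic inference from allele counts requires the expected joint sample frequency spectrum (SFS) under a given model. For a sample of size $n$ and a tree of $V$ populations, Kamm, Terhorst and Song compute $L$ entries in $O(n^2V+n\log(n)VL)$ arithmetic operations. We remove the polynomial dependence on $n$. Our deterministic algorithm computes each entry, however small, to relative error $\varepsilon$ in $V(\beta+\log(nV/\varepsilon))^{O(1)}$ bit operations, where $\beta$ bounds the bit length of each demographic parameter. The same bound holds with any fixed number of admixture events. The main tool is that likelihoods on a population tree have only real zeros as functions of the ancestral allele frequency. With an unrestricted number of admixture events, approximating one entry is NP-hard, even if at most two populations exist at any time.

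## 1. Introduction

The sample frequency spectrum (SFS) records how many polymorphic sites carry each possible number of derived alleles. Its joint version for several populations is used to estimate population sizes, split times and admixture proportions. Fitting such a model requires repeated evaluation of the logarithms of the expected entries. Small entries must therefore be computed with small *relative* error.

One approach solves the forward diffusion equation [10], at a cost exponential in the number of populations. Another simulates genealogies [6], and can miss rare entries altogether. A third integrates over genealogies by dynamic programming. Let $n$ be the total sample size, $V$ the number of populations in the history, and $L$ the number of entries required. On a tree, the dynamic program of Chen [4] takes $O(n^5V+n^4VL)$ operations. Kamm, Terhorst and Song [12], using a Moran model and ideas of Bryant et al. [3], reduced this to
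$$O(n^2V+n\log(n)\,VL).$$
We know of no better worst-case bound. Their method was later extended to admixture graphs [11], at a cost polynomial in $n$ with an exponent determined by the graph.

Here we compute $L$ entries to relative error $\varepsilon$ in
$$VL\,\bigl(\beta+\log(nV/\varepsilon)\bigr)^{O(1)}$$
bit operations, where $\beta$ measures the size of each demographic parameter. This is an exponential improvement in $n$, and it accounts for all rounding errors. It is also within a polylogarithmic factor of the time needed to read the input, since on a binary tree the $L$ count vectors occupy $\Omega(VL)$ bits.

Section 2 shows that genetic drift preserves real-rootedness of likelihoods. Consequently, log-likelihoods have short piecewise polynomial approximations. Section 3 uses these approximations to prove the bound for trees (Theorem 1) and for any fixed number of admixture events (Theorem 2). Section 4 shows that, unless $\mathrm P=\mathrm{NP}$, the bound cannot be extended even to graphs of treewidth two (Theorem 3). The remaining proofs are in Section 5. Our results are asymptotic: we have not optimized the exponent or implemented the algorithm, and we do not treat continuous migration.

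The closest numerical method is that of Stoltz et al. [18], who approximate likelihoods on a species tree by Chebyshev series. Such an approximation controls absolute error, and needs degree at least of order $\sqrt n$ to resolve a binomial peak. We approximate the logarithm instead. The closest structural result is due to Liggett and Vandenberg-Rodes [14], who showed that the Wright–Fisher equation preserves real-rooted probability generating functions. Lemma 1 extends this to polynomials with zeros on both sides of $[0,1]$, as required for samples containing both alleles.

## 2. Likelihoods under genetic drift

### 2.1. Background

Write $\bar p=1-p$. Let $P_s$ be the Wright–Fisher semigroup, with generator $\frac12p\bar p\,\partial_p^2$. It is dual to Kingman's coalescent with pairwise rate one.

Let $a_m(s)$ be the probability that the coalescent started from infinitely many lineages has $m$ lineages at time $s$, and put $e_m=m!(m-1)!\,a_m(s)$. We use two classical facts [5, 19]. First,
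$$e_m=\sum_{j\ge m}(-1)^{j-m}(2j-1)\frac{(j+m-2)!}{(j-m)!}\,e^{-\binom j2s}.\tag{1}$$
Second, the diffusion started at $p$ has the following law at time $s$. Draw $m$ with probability $a_m(s)$, then $i\sim\mathrm{Bin}(m,p)$, and then a $\mathrm{Beta}(i,m-i)$ variable, interpreted as $0$ if $i=0$ and as $1$ if $i=m$.

Let $\mu$ be Lebesgue measure on $(0,1)$ plus unit masses at $0$ and $1$. By the second fact, $P_s\ell(p)=\int K_s(p,q)\ell(q)\,\mu(dq)$, where
$$K_s(p,q)=p\bar p\,\kappa_s(p,q)\quad(0<q<1),\qquad K_s(p,1)=K_s(\bar p,0)=p\,\chi_s(p).\tag{2}$$
Here $\kappa_s(p,q)=F_s(pq,\bar p\bar q)$ and
$$F_s(a,b)=\sum_{i,j\ge0}\frac{e_{i+j+2}\,a^ib^j}{i!(i+1)!\,j!(j+1)!},\qquad \chi_s(p)=\sum_{i\ge0}\frac{e_{i+1}\,p^i}{i!(i+1)!}.\tag{3}$$

### 2.2. A positive formula for the transition density

For small $s$, these series have too many relevant terms, and (1) suffers from cancellation. We use instead the theta function
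$$\vartheta_s(y)=y\prod_{j\ge1}(1-e^{-js})^3\Bigl(1+\frac{y^2}{\sinh^2(js/2)}\Bigr).\tag{4}$$
Its $y$-derivatives $\vartheta_s'$ and $\vartheta_s'''$ are even and positive.

**Proposition 1.** *Let $\xi,\xi'$ be independent with the semicircle density $\frac2\pi\sqrt{1-y^2}$ on $[-1,1]$. Then*
$$\kappa_s(p,q)=\tfrac14\,\mathbb E\,\vartheta_s'''\bigl(\sqrt{pq}\,\xi+\sqrt{\bar p\bar q}\,\xi'\bigr),\qquad \chi_s(p)=\mathbb E\,\vartheta_s'(\sqrt p\,\xi).\tag{5}$$
*Moreover, $e_{m+1}\le20s^{-3}e_m$ for all $m\ge1$.*

The first identity is a form of the reduction formula for Jacobi heat kernels of Nowak and Sjögren [16]; see [9] for related representations in the coalescent setting. Section 5.1 gives a direct proof.

### 2.3. The zeros of a likelihood

Let $\mathcal R$ be the set of polynomials that are positive on $(0,1)$ and have only real zeros. It contains the binomial likelihoods and is closed under products.

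**Lemma 1.** *If $\ell\in\mathcal R$ and $s>0$, then $P_s\ell\in\mathcal R$, and its degree is that of $\ell$.*

We also need a growth condition. For $z\in\mathbb C$ and $0<p<1$, put
$$\lambda(z,p)=\max\{|z|/p,\ |1-z|/\bar p\}\ge1.$$
Call a positive function $\ell$ on $(0,1)$ *$M$-regular* if it has an entire extension satisfying
$$|\ell(z)|\le\ell(p)\,e^{M(\lambda(z,p)-1)}\qquad(z\in\mathbb C,\ 0<p<1).\tag{6}$$
Positive mixtures preserve (6), and the constants $M$ add under products. A member of $\mathcal R$ of degree $n$ is a positive constant times $n$ factors $ap+b\bar p$ with $a,b\ge0$, so it is $n$-regular. Also, (6) implies that $\log\ell$ is $(M/\delta)$-Lipschitz on $[\delta,1-\delta]$.

Let $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$.

**Lemma 2.** *Let $0<\sigma\le1$. Let $K$ be the kernel, with respect to $\mu$, of*
$$P_{s_1}w_1P_{s_2}\cdots w_{j-1}P_{s_j},$$
*where all $s_i\ge\sigma$ and each $w_i\in\mathcal R$ acts by multiplication. For fixed $q\in[0,1]$ and $p\in(0,1)$, the functions $K(\cdot,q)$ and $K(p,\cdot)$ on $(0,1)$ are $22\sigma^{-3}$-regular, and their extensions have no zeros in $\Omega$. The function $\kappa_s(0,\cdot)$ is also $22\sigma^{-3}$-regular for $s\ge\sigma$.*

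**Lemma 3.** *Let $\ell$ be $M$-regular, with $M\ge2$.*

*(a) The complement of $[\delta,1-\delta]$ contributes at most a fraction $30M\delta$ of $\int_0^1\ell$.*

*(b) If $\ell$ has no zeros in $\Omega$ and $0<c<1$, then $|\log(\ell(z)/\ell(c))|\le2M$ whenever $|z-c|\le\frac12\min(c,\bar c)$.*

These lemmas are proved in Sections 5.2–5.4.

### 2.4. Computing on the logarithmic scale

The *graded mesh* on $[2^{-d},1-2^{-d}]$ is obtained by cutting each interval $[2^{-i-1},2^{-i}]$, $1\le i<d$, and its mirror image into four equal parts. It has $O(d)$ intervals. An interval with center $c$ has half-length at most $\min(c,\bar c)/8$.

On any interval we interpolate at $d+1$ Chebyshev points, rounded to $O(\log d)$ bits relative to the interval. The interpolation operator has supremum norm $\Gamma=O(\log d)$; see [20] for the unrounded points, and apply Markov's inequality for the rounding.

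Suppose $g$ is defined on a product of $r$ intervals. Assume that in each variable separately, with the others fixed and real, it is holomorphic on the concentric disc whose radius is four half-lengths, and differs there from its central value by at most $G$. If its values at the nodes are known to within $\eta$, the tensor product interpolant has error at most
$$(1+\Gamma)^r\bigl(\eta+rG4^{-d}\bigr).\tag{7}$$
For $r=1$ this follows by comparison with the Taylor polynomial. For general $r$, interpolate one variable at a time. Thus, by Lemma 3(b), the degree needed for a log-likelihood grows only like $\log M$.

A *piecewise polynomial* is given by a finite partition into sets defined by polynomial inequalities, and a polynomial on each set. Coefficients are rational. Its *size* is the length of this description, with polynomials written densely. We write $\operatorname{poly}(b)$ for a bound of the form $b^{O(1)}$.

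**Lemma 4.** *On $[2^{-b},2^b]\times[-1,1]$, the functions $\log\vartheta_s'(y)$ and $\log\vartheta_s'''(y)$ have supremum norm and Lipschitz constant $2^{O(b)}$. Piecewise polynomials within $2^{-b}$ of them can be constructed in time $\operatorname{poly}(b)$. For $s\ge1$ and $|y|\le1$, the value $e^s\vartheta_s'''(y)$ lies between two positive absolute constants.*

Say that a weight $w$ has *computable moments* if $\int_I y^jw(y)\,dy$ can be found to $m$ binary places, for rational intervals $I$ in its domain, in time polynomial in $j$, $m$, the bit length of $I$ and the size parameter of the problem.

**Lemma 5.** *Fix $r$. Let $\nu$ be a measure on $[0,1]^r$ whose density is $w(y_1)$ times rescaled semicircle densities in some of the variables. Assume that $2^{-b}\le w\le2^b$ and that $w$ has computable moments. Let $g$ have supremum norm and Lipschitz constant at most $2^b$. Given a piecewise polynomial $\hat g$ of size at most $b$ with $|g-\hat g|\le\eta\le1$, one can compute $\log\int e^g\,d\nu$ to within $\eta+2^{-b}$ in time $\operatorname{poly}(b)$.*

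We apply Lemma 5 to other boxes by rescaling. Lemmas 4 and 5 are proved in Sections 5.5 and 5.6.

## 3. The joint SFS on trees and admixture graphs

### 3.1. The demographic model

As in [12], a demography is a directed acyclic graph with $V$ vertices and one root $\rho$. Population $v$ lasts for time $\tau_v$, with $\tau_\rho=\infty$. At time $t$ above its bottom, each pair of lineages coalesces at rate $\alpha_v(t)$. Every other vertex has one or two parents. A vertex with two parents is *admixed*, and its lineages choose between them independently with probabilities $\pi_v$ and $1-\pi_v$.

Leaf $i$ has sample size $n_i$, and $n=\sum_i n_i$. Fix derived counts $\mathbf x$, other than $\mathbf 0$ and $(n_i)_i$. The entry $f(\mathbf x)>0$ is the expected total length of the branches with exactly $x_i$ descendants in each leaf $i$.

Put
$$R_v(t)=\int_0^t\alpha_v(u)\,du,\qquad s_v=R_v(\tau_v),\qquad N_v(s)=1/\alpha_v(R_v^{-1}(s)).$$
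We measure the demographic input by an integer $\beta\ge1$ with the following properties.

1. All rates $\alpha_v(t)$ and all finite durations lie in $[2^{-\beta},2^\beta]$. Each $\pi_v\in(0,1)$ is rational with denominator at most $2^\beta$.
2. Each finite $s_v$ can be computed to $m$ binary places in time $\operatorname{poly}(\beta+m)$, and each $N_v$ has computable moments with size parameter $\beta$.

The second condition specifies access to the size histories, and plays the role of the integrals $c_m^\tau$ in [12]. It requires no smoothness. It holds for constant and exponentially changing sizes with $\beta$-bit parameters, since $1/N_v$ is then affine. Successive epochs can be represented by a chain of vertices.

Counts are written in binary, and we count bit operations on a random access machine. For $0<\varepsilon\le1/2$, let
$$B=\beta+\lceil\log_2(nV/\varepsilon)\rceil.$$
By enlarging $\beta$, we may assume that $B$ exceeds any given constant.

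In the dual forward model, the frequency at the top of a vertex is the frequency at the bottom of its parent, or the $\pi_v$-weighted average over two parents. It then evolves by $P_{s_v}$, and the leaves are sampled binomially. Let $\Lambda_v(q)$ be the probability of $\mathbf x$ when the bottom of $v$ has frequency $q$ and all other populations not descended from $v$ have frequency zero.

By duality, $P_s\Lambda_v(p)$ is the probability of obtaining $\mathbf x$ when each ancestral lineage at height $R_v^{-1}(s)$ in $v$ is independently declared derived with probability $p$. Its derivative at $p=0$, which we call $\psi_v(s)$, is therefore the expected number of those lineages with descendant counts $\mathbf x$. Since $\Lambda_v(0)=0$, equations (2) and (5) give
$$f(\mathbf x)=\sum_v\int_0^{s_v}\psi_v(s)N_v(s)\,ds,\qquad \psi_v(s)=\int_0^1\kappa_s(0,q)\Lambda_v(q)\,dq+\vartheta_s'(0)\Lambda_v(1).\tag{8}$$
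All terms are nonnegative, so it suffices to compute each with small relative error.

We can restrict to $s\ge\sigma:=2^{-10B}$. Indeed, considering the event of no coalescence shows that
$$\psi_v(s')\ge e^{-\binom n2(s'-s)}\psi_v(s)\qquad(s'\ge s).$$
Put $s_*=2^{-2B}\le\min(s_v,n^{-2})$. Then $\psi_v(s)\le2\psi_v(s')$ for $s\le\sigma$ and $s'\in[s_*/2,s_*]$. The omitted fraction is thus at most $4\cdot2^{2\beta}\sigma/s_*\le2^{-5B}$.

At the root we can also restrict to $s\le10B$. Here $\Lambda_\rho(1)=0$, so by (5) and the last assertion of Lemma 4, the omitted fraction is $O(2^{2\beta}e^{-10B})$.

### 3.2. A dynamic program for trees

**Theorem 1.** *For a tree-shaped demography, $\log f(\mathbf x)$ can be computed deterministically to within $\varepsilon$ in $VB^{O(1)}$ bit operations. Hence $L$ entries can be computed in $VLB^{O(1)}$ bit operations.*

The rest of this subsection gives the algorithm and proves the bound.

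Let $\ell_v(p)$ be the probability of the counts below $v$, given frequency $p$ at the bottom of $v$. At a leaf $i$ and at an internal vertex $v$, respectively,
$$\ell_i(p)=\binom{n_i}{x_i}p^{x_i}\bar p^{\,n_i-x_i},\qquad \ell_v=\prod_{c\text{ child of }v}P_{s_c}\ell_c.\tag{9}$$
We have $\Lambda_v=\ell_v$ if all derived alleles lie below $v$, and $\Lambda_v=0$ otherwise. By Lemma 1, every $\ell_v$ lies in $\mathcal R$ and has degree at most $n$.

**Order of evaluation.** Each interpolation can magnify earlier errors. Following (9) directly up a deep tree could therefore require a number of digits proportional to $V$. We avoid this by using heavy paths [17], in the spirit of parallel tree contraction [15].

At each internal vertex, select a child with the most descendants. The selected edges form disjoint paths, and any route from the root to a leaf meets at most $1+\log_2V$ of them. We process each path after those hanging from it.

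Let $v_1,\dots,v_j$ be such a path, listed downwards. For $a<j$, let $w_a$ be the product of $P_{s_c}\ell_c$ over the unselected children $c$ of $v_a$. For $v_a\ne\rho$, let $K_{a,b}$ be the kernel of $P_{s_{v_a}}w_a\cdots w_{b-1}P_{s_{v_b}}$. Then
$$\begin{aligned}K_{a,c}(p,q)&=\int K_{a,b}(p,y)\,w_b(y)\,K_{b+1,c}(y,q)\,\mu(dy),\\ P_{s_{v_a}}\ell_{v_a}(p)&=\int K_{a,j}(p,y)\,\ell_{v_j}(y)\,\mu(dy).\end{aligned}\tag{10}$$
For $i=0,1,\dots,\lceil\log_2j\rceil$ in turn, we compute $K_{a,\min(j,a+2^i-1)}$ for all $a$. The second line of (10), followed by (9), then gives all likelihoods on the path. Over the whole tree there are $O(VB)$ operations, and every chain of dependent operations has length $O(B^2)$.

**Representation.** Let $d=CB^3$ for a large constant $C$, and put $\delta=2^{-d}$ and $M=n+22\sigma^{-3}=2^{O(B)}$. A *table* for a function is the degree-$d$ interpolant of its logarithm on the graded mesh, or on its square, with node values rounded to $d$ binary places. A kernel has three tables, for $q$ interior, $q=0$ and $q=1$. At $p\in\{0,1\}$, likelihoods and kernels take only the values $0$ and $1$, which we track exactly.

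All tabulated logarithms have absolute value at most $2^{\operatorname{poly}(B)}$. For the upper bound, likelihoods are at most one and each $K_s$ is a Markov kernel, so $K_{a,b}\le\sup K_{s_{v_b}}$, which Lemma 4 bounds. For the lower bound, restrict all intermediate frequencies to $[1/4,3/4]$. This leaves at most $V$ kernel factors, each at least $\exp(-2^{\operatorname{poly}(B)})$ by (2), (5) and Lemma 4, and binomial factors with product at least $\delta^n$. Hence every table has size $\operatorname{poly}(B)$.

**Construction and error.** The node values for a leaf likelihood are computed to within $2^{-d}$ in polynomial time from the log-gamma function. Those for $K_{s_v}$ are computed to the same accuracy from (5) and Lemmas 4 and 5.

Now suppose that the tables entering an operation have error at most $\eta$. For a product we add at most $V$ tables. In an integral (10), the integrand is $3M$-regular in $y$ by Lemma 2. By Lemma 3(a), restricting its Lebesgue part to $[\delta,1-\delta]$ causes relative error $O(M\delta)$. We evaluate the restricted integral by Lemma 5 and add the nonnegative contributions of the atoms. In either case, the new logarithmic node values have error at most $(V+3)\eta+O(M2^{-d})$.

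Lemmas 1, 2 and 3(b) show that (7) applies to the true logarithm, with $G=2M$. The new table therefore has error at most
$$(1+\Gamma)^2\bigl((V+3)\eta+O(M2^{-d})\bigr).$$
After $O(B^2)$ dependent operations, all errors are at most
$$(Vd)^{O(B^2)}M2^{-d}\le2^{-10B},$$
provided $C$ is large enough. Each operation has $\operatorname{poly}(B)$ nodes and takes $\operatorname{poly}(B)$ time per node.

**Summing over mutations.** For $s\ge\sigma$, the function $\kappa_s(0,\cdot)\ell_v$ is $2M$-regular. We may therefore restrict $q$ in (8) to $[\delta,1-\delta]$, with relative error $O(M\delta)$. Substituting
$$\kappa_s(0,q)=\tfrac14\,\mathbb E\,\vartheta_s'''(\sqrt{\bar q}\,\xi)$$
gives an integral over $(s,q,\xi)$ with weight $N_v(s)$. The logarithm of its integrand is approximated using the table for $\ell_v$, Lemma 4, and an interpolant of $\sqrt{\bar q}$ on the graded mesh. Lemma 5 evaluates this integral, and also the one-dimensional integral containing $\Lambda_v(1)$. Summing over $v$ gives $f(\mathbf x)$ with relative error $O(2^{-5B})$, in total time $V\operatorname{poly}(B)$. This proves Theorem 1. ∎

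### 3.3. Demographies with admixture

**Theorem 2.** *For each $k$ there is a constant $C_k$ such that, for any demography with at most $k$ admixed vertices, $\log f(\mathbf x)$ can be computed deterministically to within $\varepsilon$ in $VB^{C_k}$ bit operations.*

Likelihoods above an admixture event need not lie in $\mathcal R$. We therefore compress the tree-like parts of the graph and integrate over the remaining frequencies jointly.

Delete the edges entering admixed vertices, leaving a forest. Mark the admixed vertices and their parents. Then mark each vertex with at least two children in the forest whose subtrees contain marks. There are at most $6k$ marks. Call a vertex *free* if its subtree in the forest, including itself, contains no mark.

The descendants of a free vertex form a tree, to which Section 3.2 applies. For any vertex $u$, let $w_u$ be the product of $P_{s_c}\ell_c$ over its free children $c$. If $u$ is a sampled leaf, let $w_u$ be its binomial likelihood. In all cases $w_u\in\mathcal R$.

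An unmarked vertex that is not free has exactly one nonfree child. The nonfree vertices thus form disjoint paths, each ending at its only marked vertex. The doubling procedure (10), with the multipliers $w_u$, tabulates the kernel from the top of every nonroot vertex on such a path to the bottom of that marked vertex. The time and error bounds are unchanged.

Fix $v$. If some derived allele is not below $v$, then $\Lambda_v=0$. This can be tested for all $v$ in $O_k(V)$ arithmetic operations, using subtree sums and the sets of reachable admixed vertices. Otherwise, let $U$ be the set of marked proper descendants of $v$. Conditioning on their bottom frequencies gives
$$\Lambda_v(y_v)=w_v(y_v)\int\prod_{u\in U}K^u(p_u,y_u)\,w_u(y_u)\,\mu(dy_u),\tag{11}$$
with the following notation.

- If $u$ is admixed, then $K^u=K_{s_u}$ and $p_u$ is the weighted average of its parents' frequencies. Parents outside $U\cup\{v\}$ have frequency zero.
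- Otherwise, $p_u=y_{u'}$ for the nearest forest ancestor $u'$ in $U\cup\{v\}$, and $K^u$ is the tabulated kernel from the bottom of $u'$ to the bottom of $u$.

Insert (11) into (8), with $s$ restricted as in Section 3.1. Split the integral according to whether each frequency is $0$, $1$ or interior. On each of the at most $3^{6k+1}$ parts, every factor is either positive throughout or identically zero, and we know which.

A nonzero integrand is $O_k(M)$-regular in each interior frequency. This follows from Lemma 2 and the inequality
$$\lambda(\pi z+\bar\pi y',\,\pi y+\bar\pi y')\le\lambda(z,y)\qquad(0\le y'\le1).$$
By Lemma 3(a), we may restrict every interior frequency to $[2^\beta\delta,1-2^\beta\delta]$, with relative error $O_k(M2^\beta\delta)$. Every interior $p_u$ then lies in $[\delta,1-\delta]$, where the tables are valid.

After substituting (5), each part is an integral in at most $6k+3$ variables. The logarithm of its integrand has Lipschitz constant $2^{\operatorname{poly}(B)}$. It is approximated to within $O_k(2^{-10B})$ by a sum of $O_k(1)$ piecewise polynomials, and this sum has size $B^{O_k(1)}$. Lemma 5 evaluates each part in time $B^{O_k(1)}$. Summing over the parts and over $v$ proves Theorem 2. ∎

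## 4. Hardness results

**Theorem 3.** *With no bound on the number of admixed vertices, computing $\log f(\mathbf x)$ to within $1$ is NP-hard. This holds with constant population sizes within vertices, under either of the following restrictions:*

*(a) one allele is sampled from each leaf;*

*(b) there is one leaf, its sample size is written in binary, and the graph is a chain of cycles in which at most two populations exist at any time.*

Assume $\mathrm P\ne\mathrm{NP}$. Part (a) shows that the graph-dependent cost per entry in [11, 12] cannot in general be replaced by a polynomial in $n$, $V$ and $\beta$. The graphs in (b) have treewidth two, and for them [11] runs in time polynomial in $n$. Part (b) shows that they admit no algorithm polynomial in $V$ and $B$. Thus the bound on the number of admixture events in Theorem 2 cannot be replaced by a bound on treewidth. The proof is in Section 5.7.

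## 5. Proofs

### 5.1. Proof of Proposition 1

Let $T_j$ denote the Chebyshev polynomials. The coefficient of $y^{2m-1}$ in $T_{2j-1}$ is
$$(-1)^{j-m}(2j-1)\frac{(j+m-2)!}{(j-m)!}\cdot\frac{4^{m-1}}{(2m-1)!}.$$
Jacobi's triple product identity, followed by (1), gives
$$\vartheta_s(y)=\sum_{j\ge1}e^{-\binom j2s}\,T_{2j-1}(y)=\sum_{m\ge1}\frac{4^{m-1}e_m}{(2m-1)!}\,y^{2m-1}.\tag{12}$$
All series converge absolutely. The odd moments of $\xi$ vanish, and $\mathbb E\xi^{2i}=(2i)!/(4^i\,i!(i+1)!)$. Hence
$$\frac{4^l}{(2l)!}\,\mathbb E(\sqrt a\,\xi+\sqrt b\,\xi')^{2l}=\sum_{i+j=l}\frac{a^ib^j}{i!(i+1)!\,j!(j+1)!}.$$
Differentiating (12) and comparing with (3) proves (5).

Let $E_m$ be the $m$th elementary symmetric function of the numbers $r_j=\sinh^{-2}(js/2)$. The largest index in a set of $m$ indices is at least $m$, so $E_m\le E_{m-1}\sum_{j\ge m}r_j$. By (4) and (12),
$$\frac{e_{m+1}}{e_m}=\frac{m(2m+1)}2\,\frac{E_m}{E_{m-1}}\le\frac32\sum_{j\ge1}j^2r_j\le\frac{12}{s^3}\int_0^\infty\frac{u^2\,du}{\sinh^2u}=\frac{2\pi^2}{s^3}<\frac{20}{s^3}.$$
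The comparison with the integral uses that $u/\sinh u$ decreases. ∎

### 5.2. Proof of Lemma 1

Put $\ell_s=P_s\ell$, so that $\partial_s\ell_s=\frac12z(1-z)\ell_s''$. If $\ell$ has degree $j$, its leading coefficient is multiplied by $e^{-\binom j2s}$. The values at $0$ and $1$ are unchanged, and (2) gives positivity on $(0,1)$. By continuity of zeros, it suffices to treat $\ell$ whose zeros are simple and lie outside $[0,1]$.

Simple real zeros remain real until a multiple zero appears. Suppose that this first happens at $s_0>0$, with a zero $r$ of multiplicity $m\ge2$. Then $r$ is real and $r(1-r)<0$.

For $s\le s_0$, the polynomial $g_s=\ell_s^{(m-2)}$ is real-rooted by Rolle's theorem. It therefore satisfies Laguerre's inequality
$$D(s):=g_s'(r)^2-g_s(r)g_s''(r)\ge0.$$
At $s=s_0$ we have $g_s(r)=g_s'(r)=0\ne g_s''(r)$. Differentiating the evolution equation $m-2$ times in $z$ gives $\partial_sg_s(r)=\frac12r(1-r)g_s''(r)$ at that time. Consequently,
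$$D(s_0)=0,\qquad D'(s_0)=-\tfrac12r(1-r)\,g_{s_0}''(r)^2>0.$$
Thus $D$ is negative just before $s_0$, a contradiction. ∎

### 5.3. Proof of Lemma 2

Put $c=20s^{-3}$. By (3) and Proposition 1, the inequalities $\partial_aF_s\le cF_s$, $\partial_bF_s\le cF_s$ and $\chi_s'\le c\chi_s$ hold coefficientwise. With $\lambda=\lambda(z,p)$, positivity of the coefficients gives
$$|F_s(zq,(1-z)\bar q)|\le F_s(\lambda pq,\lambda\bar p\bar q)\le e^{c(\lambda-1)}F_s(pq,\bar p\bar q).$$
The same argument applies to $\chi_s$. Hence $\kappa_s$ is $c$-regular in each variable, and $K_s(\cdot,q)$ is $(c+2)$-regular for every $q\in[0,1]$. Now $K(\cdot,q)$ is a positive mixture of the functions $K_{s_1}(\cdot,y)$. On $(0,1)$, the function $K(p,\cdot)$ is a positive mixture of the functions $\kappa_{s_j}(y,\cdot)$. This proves the regularity assertions.

Let $\mathcal T$ be the operator in the lemma. It preserves $\mathcal R$ by Lemma 1. For $0<q<1$, let $b_i\in\mathcal R$ be the probability density proportional to $y^{\lceil iq\rceil}\bar y^{\lceil i\bar q\rceil}$. For $q=1$ or $q=0$, take $b_i=y^i$ or $b_i=\bar y^i$. The interior part of $K$ extends continuously to $\mathbb C\times[0,1]$, so in each case $\mathcal Tb_i\to K(\cdot,q)$ locally uniformly on $\mathbb C$. The limit is not identically zero. By Hurwitz's theorem it has no zeros in $\Omega$.

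Finally, let $K^*$ be the kernel obtained by reversing the factors of $\mathcal T$. The endpoints are absorbing, so for interior $p,q$ only interior intermediate frequencies contribute. The symmetry of $\kappa_s$ then gives
$$K(p,q)/(p\bar p)=K^*(q,p)/(q\bar q).$$
Applying the preceding paragraph to $K^*$ proves the assertion for $K(p,\cdot)$. ∎

### 5.4. Proof of Lemma 3

For (a), we may assume $\delta\le1/(2M)$. If $q\le p\le1/M$, then $\lambda(q,p)\le1+2/M$, so $\ell(q)\le e^2\ell(p)$. Averaging over $p\in[1/(2M),1/M]$ gives $\int_0^\delta\ell\le2e^2M\delta\int_0^1\ell$. The other endpoint is symmetric, and $4e^2<30$.

For (b), the disc $|z-c|<\min(c,\bar c)$ lies in $\Omega$, and $\lambda(z,c)\le2$ there. Thus $\log(\ell(z)/\ell(c))$ is holomorphic on this disc, vanishes at $c$, and has real part at most $M$. The Borel–Carathéodory inequality gives the bound $2M$ on the disc of half the radius. ∎

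### 5.5. Proof of Lemma 4

By evenness, assume $0\le y\le1$. Let $i\in\{1,3\}$. Equation (12) and Proposition 1 give
$$0\le\vartheta_s^{(i+1)}\le\vartheta_s^{(i+2)}\le80s^{-3}\vartheta_s^{(i)},\qquad 8\,\partial_s\vartheta_s=(1-y^2)\vartheta_s''-y\vartheta_s'+\vartheta_s.$$
Differentiating the last identity $i$ times shows that both partial derivatives of $\log\vartheta_s^{(i)}$ are $O(1+s^{-3})$. This proves the Lipschitz bound, and hence the supremum bound.

For the approximations, consider the elementary functions

- $1/u$, $\sqrt u$ and $\log u$ on $[2^{-\operatorname{poly}(b)},2^{\operatorname{poly}(b)}]$;
- $\arccos u$ on $[0,1-2^{-\operatorname{poly}(b)}]$;
- $e^u$ on $[-2^{\operatorname{poly}(b)},1]$.

Each has Lipschitz constant $2^{\operatorname{poly}(b)}$. By (7) on a geometrically graded mesh, each can be approximated to any prescribed accuracy $2^{-\operatorname{poly}(b)}$ by a piecewise polynomial in time $\operatorname{poly}(b)$. The same is then true of any function built by a bounded number of compositions from these functions and from polynomials of size $\operatorname{poly}(b)$ in boundedly many variables. Indeed, substitute the approximations into one another, clipping each value to the next domain. We reduce to this situation.

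Suppose first that $s\ge1$. By (4),
$$\vartheta_s'\ge\vartheta_s'(0)\ge\vartheta_1'(0)>0,\qquad \vartheta_s'''\ge6r_1\vartheta_s'(0)\ge24e^{-s}\vartheta_1'(0).$$
The Chebyshev series (12) bounds $\vartheta_s'$ and $e^s\vartheta_s'''$ above by constants. Truncating it approximates them by polynomials in $y$ and $e^{-s}$ of size $\operatorname{poly}(b)$. Taking logarithms settles this case.

Now suppose that $s\le1$. Write $y=\cos\phi$ with $0\le\phi\le\pi/2$, and put
$$U=e^{-2\pi(\pi-2\phi)/s}\le1,\qquad W=e^{-2\pi(\pi+2\phi)/s}\le\min(U,e^{-2\pi^2}).$$
Poisson summation in (12) gives
$$\vartheta_s(y)=e^{s/8}\sqrt{\frac\pi{2s}}\;e^{-2\phi^2/s}\sum_{j\in\mathbb Z}(-1)^jU^{j(j+1)/2}W^{j(j-1)/2}.\tag{13}$$
We claim that $A_i:=e^{2\phi^2/s}\vartheta_s^{(i)}(y)\ge e^{-7}$.

Both tails of the sum alternate with decreasing terms, so the sum is at least $1-2U$. If $y\ge s$, then $U\le e^{-4\pi}$, and hence $\vartheta_s(y)/y\ge e^{-2\phi^2/s}$. On $[0,s]$, equation (4) shows that $\vartheta_s(y)/y$ varies by a factor of at most $\prod_j(1+4/j^2)<e^7$. Since $e^{-2\phi^2/s}$ increases with $y$, we obtain $\vartheta_s(y)/y\ge e^{-7}e^{-2\phi^2/s}$ on all of $[0,1]$.

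Write $\vartheta_s(y)/y=\sum_lt_ly^{2l}$. Its coefficients are positive, and $t_1\ge r_1t_0\ge t_0$. Thus $\vartheta_s'\ge\vartheta_s/y$ and $\vartheta_s'''\ge6\sum_{l\ge1}t_ly^{2l-2}\ge\vartheta_s/y$. This proves the claim.

By the Lipschitz bound, we may replace $y$ by $\min(y,1-2^{-Cb})$ for a large constant $C$. Differentiate (13) termwise and truncate to $|j|\le\operatorname{poly}(b)$. This shows that $A_i\le2^{\operatorname{poly}(b)}$, and approximates $A_i$ by a polynomial of size $\operatorname{poly}(b)$ in
$$e^{s/8},\quad s^{-1/2},\quad y,\quad\phi,\quad(1-y^2)^{-1/2},\quad U,\quad W.$$
The lower bound on $A_i$ allows us to take its logarithm, and $\log\vartheta_s^{(i)}=\log A_i-2\phi^2/s$. ∎

### 5.6. Proof of Lemma 5

We use an elementary version of the analytic parametrizations of Yomdin [21] and of Binyamini and Novikov [2]. For a different approach to high-precision integration over a fixed semialgebraic set, see [13]. All exponents below may depend on $r$. In a fixed number of variables, resultants and squarefree parts can be computed in polynomial time, as can approximations to the roots of a univariate polynomial [1].

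**Claim.** *Given a nonzero polynomial $\Delta$ of size at most $b$ in $r$ variables, one can list in time $\operatorname{poly}(b)$ maps $\Phi:[-1,1]^r\to[0,1]^r$ of the form*
$$y_i=c_i(u_1,\dots,u_{i-1})+u_i\,h_i(u_1,\dots,u_{i-1}),\qquad h_i>0,$$
*with the following properties.*

1. *Their images overlap in null sets and omit volume at most $r2^{-b}$.*
2. *Each $\Phi$ is holomorphic on the polydisc $\{|u_i|<4\}$, where $|\Phi|\le2^{\operatorname{poly}(b)}$ and $|\Delta\circ\Phi|\ge2^{-\operatorname{poly}(b)}$.*
3. *Each $\Phi$ can be evaluated at real points to $m$ binary places in time $\operatorname{poly}(b+m)$.*

We argue by induction, the case $r=0$ being trivial. Write $y=(y',z)$, and let $A=z(1-z)\Delta$. Let $H(y',z)$ be the squarefree part in $z$, with denominators cleared, of
$$\operatorname{Res}_t\bigl(A(y',t),\,A(y',2z-t)\bigr).$$
Let $\Delta'(y')$ be the product of the discriminant of $H$ and the leading coefficients of $A$ and $H$, all taken in $z$. Where $\Delta'\ne0$, the roots of $H$ are simple. They are exactly the midpoints of pairs of roots of $A$, including the roots of $A$ themselves.

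Apply the induction hypothesis to $\Delta'$, and fix one resulting map. On its polydisc, the roots $\zeta_i$ of $H$ are holomorphic. Each of the three factors of $\Delta'$ is bounded above by $2^{\operatorname{poly}(b)}$, and hence below by $2^{-\operatorname{poly}(b)}$. It follows that $|\zeta_i|\le2^{\operatorname{poly}(b)}$ and that $|\zeta_i-\zeta_j|\ge2^{-\operatorname{poly}(b)}$ for $i\ne j$. By continuity, the set of indices for which $\zeta_i$ is a root of $A$ is constant.

The real part of $\log(\zeta_i-\zeta_j)$ is bounded by $\operatorname{poly}(b)$. Its derivatives are therefore bounded by $\operatorname{poly}(b)$ on the polydisc of radius $2$. Subdivide $[-1,1]^{r-1}$ into $\operatorname{poly}(b)$ equal cubes and rescale. We may then assume that each difference $\zeta_i-\zeta_j$ stays within relative distance $1/100$ of its central value on the whole polydisc.

Over real parameters, real roots stay real and keep their order. They include $0$ and $1$. For consecutive real roots $\zeta<\zeta^+$ in $[0,1]$, set $z=\zeta+t(\zeta^+-\zeta)$. Let $t=c+hu_r$ range over one interval of the graded mesh on $[2^{-b-1},1-2^{-b-1}]$. The resulting maps satisfy property 1. They satisfy property 3 because the roots are separated by $2^{-\operatorname{poly}(b)}$.

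It remains to prove the lower bound in property 2. For $|u_r|<4$, both $t$ and $1-t$ have modulus at least $2^{-b-2}$ and argument at most $\pi/6$ in absolute value. For a root $\omega$ of $A$, put $t_\omega=(\omega-\zeta)/(\zeta^+-\zeta)$. At the center of the polydisc, $\operatorname{Re}\omega$ is a real root of $H$, being the midpoint of $\omega$ and its complex conjugate. Hence $\operatorname{Re}t_\omega\notin(0,1)$ there.

If $\operatorname{Re}t_\omega\le0$ at the center, then either $t_\omega\equiv0$ or $|\arg t_\omega|\ge\pi/3$ throughout the polydisc. If $\operatorname{Re}t_\omega\ge1$, the same holds for $1-t_\omega$. In either case $|t-t_\omega|\ge2^{-b-3}$. Thus $|z-\omega|\ge2^{-\operatorname{poly}(b)}$ for every root $\omega$, and factoring $\Delta$ in $z$ proves the claim.

**Absolute error.** The claim lets us integrate a piecewise polynomial of size $\operatorname{poly}(b)$ against $w(y_1)\,dy$, to any absolute accuracy $2^{-\operatorname{poly}(b)}$, in time $\operatorname{poly}(b)$. Take $\Delta$ to be the product of the nonzero polynomials defining the pieces, and enlarge $b$ so that the omitted volume is negligible. Each image then lies in one piece, with polynomial $Q$, say. The function $(Q\circ\Phi)\prod_ih_i$ is holomorphic and bounded by $2^{\operatorname{poly}(b)}$ on the polydisc. Replace it by an interpolant using (7). Since $y_1$ is affine in $u_1$, the interpolant can be integrated using the moments of $w$.

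The semicircle density has uniform piecewise polynomial approximations, obtained from the graded mesh and the value zero near the endpoints. We can therefore integrate against $\nu$ in the same way.

**Relative error.** The set $\{g\ge\max g-1\}$ contains a cube of side $2^{-b}/r$. Its $\nu$-measure is thus at least $2^{-b'}$, for a known $b'=O(b)$. Hence $\nu\{\hat g>t\}$ is zero for $t\ge\max g+1$, and at least $2^{-b'}$ for $t<\max g-2$. Computing these measures to within $2^{-b'-2}$ and bisecting finds an integer $t$ with $|t-\max g|\le3$.

Now $\hat g-t\le4$ and $\int e^{\hat g-t}\,d\nu\ge e^{-5}2^{-b'}$. Replace $e^{\hat g-t}$ by zero where $\hat g-t<-(b+b'+\log^+\nu([0,1]^r)+10)$, and by a Taylor polynomial in $\hat g-t$ of degree $O(b)$ elsewhere. Integrating this piecewise polynomial gives $\log\int e^{\hat g}\,d\nu$ to within $2^{-b}$. That quantity differs from $\log\int e^g\,d\nu$ by at most $\eta$. ∎

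### 5.7. Proof of Theorem 3

In both reductions, the root has coalescence rate one, and every other vertex has duration $2^{-m}$. An *ordinary* vertex has rate one, and a *bottleneck* has rate $2^{2m}$.

Consider an idealized model with no coalescence in ordinary vertices and complete coalescence in bottlenecks. Forward in time, an ordinary vertex then preserves the frequency $p$, while a bottleneck replaces it by a Bernoulli$(p)$ variable. Let $\Lambda^\circ$ be the root likelihood in this model, and put
$$f^\circ=\int_0^1\frac2q\,\Lambda^\circ(q)\,dq.$$

The true genealogy violates the idealization in a given vertex with probability at most $n^22^{-m}$. For a bottleneck this follows from Markov's inequality, since the mean height of Kingman's coalescent is less than $2$. Both root likelihoods are also at most $nq$. Hence
$$|\Lambda_\rho(q)-\Lambda^\circ(q)|\le\min(nq,\,Vn^22^{-m})\le\sqrt{qVn^32^{-m}}.$$
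The root's contribution to $f(\mathbf x)$ is $\int_0^1(2/q)\Lambda_\rho(q)\,dq$, by linearity from the constant-size spectrum $2/j$ [7]. The other vertices contribute at most $Vn2^{-m}$. Therefore
$$|f(\mathbf x)-f^\circ|\le5Vn^2\,2^{-m/2}.\tag{14}$$

**(a)** We reduce from monotone 3-SAT, in which each clause has only positive or only negative literals [8]. We may assume that both kinds of clause occur.

Give the root one bottleneck child for each variable. For each clause, use ordinary vertices and two equal admixtures to build a leaf that draws its ancestry from the three corresponding bottlenecks, with probabilities $1/4,1/4,1/2$. Sample one allele there. Require it to be derived for a positive clause and ancestral for a negative clause.

If the formula is unsatisfiable, then $f^\circ=0$. If it is satisfiable, then $\Lambda^\circ(q)\ge4^{-V}4^{-n}$ on $[1/4,3/4]$, so $f^\circ\ge4^{-2V}$. Take $m=CV$ with $C$ large. By (14), the values of $\log f(\mathbf x)$ in the two cases lie on opposite sides of a known interval of length greater than $2$.

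**(b)** We reduce from subset sum [8], with positive integers $z_1,\dots,z_k$ and target $0\le Z\le\sum_jz_j$. Put $A_j=1+z_1+\dots+z_j$ and $A=A_k$.

Start from $u_0=\rho$. For each $j$, let $u_{j-1}$ split into a bottleneck and an ordinary vertex. These merge into an ordinary vertex $u_j$, with the bottleneck contributing the proportion $z_j/A_j$. Sample from $u_k$, with
$$n=2A^2m,\qquad x=Am(2Z+1).$$
In the idealized model with root frequency $q$, the frequency in $u_j$ is $(q+\sum_{i\le j}z_i\iota_i)/A_j$, where $\iota_i\in\{0,1\}$ is the outcome of the $i$th bottleneck. Note that $x/n=(Z+\frac12)/A$.

If no subset sums to $Z$, the final frequency always differs from $x/n$ by at least $1/(2A)$. Hoeffding's inequality gives $\Lambda^\circ\le e^{-m}$. Together with $\Lambda^\circ\le nq$, this yields $f^\circ\le4\sqrt n\,e^{-m/2}$.

Suppose instead that some subset sums to $Z$, and let $|q-\frac12|\le1/(4n^2)$. The frequencies in all the $u_j$ lie in $[1/(4A),1-1/(4A)]$, so the bottlenecks select this subset with probability at least $(4A)^{-k}$. The binomial probability of $x$ is $n$-Lipschitz in the frequency, and is at least $1/(n+1)$ at frequency $x/n$. It is therefore at least $1/(4n)$ on this event. Hence $f^\circ\ge(4A)^{-k}/(4n^3)$.

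Take $m=Ck\lceil\log_2(4A)\rceil$ with $C$ large. By (14), the two cases are again separated by a known interval of length greater than $2$ on the logarithmic scale. Both constructions have polynomial size. ∎
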